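\documentclass[secnumarabic,amssymb,amsmath,aps,prd,nofootinbib,preprint]{revtex4}

\begin{document}

\title{Gauge unfixing of noncommutative chiral bosons: a necessary and sufficient condition for local gauge symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which chiral boson theories can be converted into local first-class systems with finitely many canonical fields. We consider $N$ fields in two dimensions with any nondegenerate constant-coefficient kinetic operator and any local Hamiltonian built from the currents. This family contains the noncommutative chiral bosons (NCCB) model. The smallest number of physical phase-space fields in a translation-invariant first-class description is exactly $N+\sigma$, where $\sigma$ is the largest absolute signature of the constraint matrix in momentum space. For $\sigma=0$, gauge unfixing (GU) yields an equivalent local Abelian gauge theory without auxiliary fields. For $\sigma>0$, no finite set of auxiliary canonical fields achieves a conversion. The GU generators previously proposed for the NCCB model turn out to be second class. We replace them by first-class ones, which remain regular in the commutative limit. For chiral $p$-forms, a Chern character computation shows that a conversion exists if and only if both chiralities occur equally often.
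\end{abstract}

\maketitle

\section{Introduction}

Chiral bosons (CB) occur in string models, at the edge of quantum Hall fluids \cite{Wen} and, as self-dual $p$-forms, in supergravity \cite{MS,HT}. The Floreanini-Jackiw (FJ) action \cite{FJ} has a constraint that does not commute with itself, and each known gauge-invariant reformulation has a cost. Siegel's squared constraint \cite{Siegel} is not regular. The Batalin-Fradkin-Tyutin (BFT) conversion \cite{BFT} of Ref.~\cite{AB} uses Fourier modes rather than local fields. The Pasti-Sorokin-Tonin action \cite{PST} retains a second-class constraint, and Sen's action \cite{Sen} carries an extra decoupled field. McClain, Wu and Yu \cite{MWY} and Wotzasek \cite{Wot} reached a purely first-class system by adding an infinite tower of fields, which Devecchi and Henneaux extended to $p$-forms \cite{DH}. Bengtsson and Kleppe \cite{BK} observed that finite truncations of this tower have the wrong field content. Their observation concerns one construction, while the older argument of Marcus and Schwarz \cite{MS} concerns manifest Lorentz invariance. We know of no general criterion for the existence of a finite local conversion.

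The question has been pursued in detail for the noncommutative chiral bosons (NCCB) model of Das, Gamboa, M\'endez and L\'opez-Sarri\'on \cite{DGML}, where a parameter $\theta$ couples two CB. A first BFT embedding required infinitely many auxiliary fields \cite{KPSY}, and a later one required two \cite{MNT}. Costa, Ambr\'osio, Alves, Ananias Neto and Thibes \cite{Costa} proposed to dispense with auxiliary fields by using the modified gauge unfixing (GU) formalism \cite{MR,AV,NMT}. Their two Hamiltonians are singular at $\theta=0$. Moreover, as we show below, the constraint they retain is in each case still second class. A subsequent note \cite{Note} recognizes this type of difficulty in a different CB model.

In this paper we solve the conversion problem for a family of $N$-component models that includes the NCCB, its higher-derivative deformations and its local current interactions. The answer depends on one integer $\sigma\ge0$, defined in Eq.~(\ref{sigma}). In the terminology fixed in Section 3, we prove the following.
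\begin{enumerate}
\item[(i)] Every model has a local first-class description in its original phase space with $N+\sigma$ physical fields. If $\sigma=0$, this is an Abelian gauge theory equivalent to the original model, with a local Hamiltonian and the same partition function. The NCCB model has $\sigma=0$ for every real $\theta$.
\item[(ii)] No homogeneous local first-class description has fewer than $N+\sigma$ physical fields, even with nonlinear constraints and any finite number of auxiliary canonical fields. For first-order kinetic operators, such as the FJ one, homogeneity can be dropped.
\item[(iii)] A system of chiral $p$-forms in $2p+2$ dimensions, with $p\geq2$ even, has a homogeneous local conversion if and only if it contains equally many forms of each chirality.
\end{enumerate}

Several ingredients have precedents. The variables we use for the free NCCB are those of Tseytlin's duality-symmetric action \cite{Tse}, and the currents that commute with the chiral constraints are familiar from Refs.~\cite{MWY,BK}. Null vectors of the kinetic matrix appear in Haldane's criterion for the instability of edge modes \cite{Haldane}. For first-order operators the signature measures the gravitational anomaly \cite{AGW}, which is known to obstruct lattice regularization \cite{BK,HOW}. Our proof of (iii) is in the spirit of the Nielsen-Ninomiya theorem \cite{NN}.

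The presentation proceeds as follows. Section {\bf 2} introduces the models and their constraints. Section {\bf 3} recalls the modified GU formalism and defines a local conversion. Section {\bf 4} proves (i), Section {\bf 5} proves (ii) and (iii), and the last section contains our conclusions.

\section{The NCCB Model and Its Extensions}

With $c\equiv\sqrt{1+\theta^2}$, the NCCB action \cite{DGML} is
\begin{equation}\label{nccb}
S=\int d^2x\left[-\frac{2}{c^2}\,\dot\phi_a\Delta_{ab}\phi_b'-\phi_a'\phi_a'\right],
\qquad
\Delta=\frac12\begin{pmatrix}-1&\theta\\ \theta&1\end{pmatrix}.
\end{equation}
We embed it in the family
\begin{equation}\label{S}
S=\int dt\left[-\frac12\int dx\,\dot\phi^{T}C\phi-H[j]\right],\qquad j\equiv C\phi ,
\end{equation}
where $\phi$ has $N$ real components and $H$ is any local functional of the currents $j$. The operator $C=C(\partial)$ is a matrix of real polynomials in $\partial\equiv\partial_x$, with
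\begin{equation}
C^\dagger=-C,\qquad \det C\not\equiv0 .
\end{equation}
The dagger denotes the formal adjoint, so that $C^\dagger(\partial)=C(-\partial)^T$. Since $\Delta^2=c^2/4$, the action (\ref{nccb}) corresponds to
\begin{equation}\label{Cnccb}
C=\frac{4}{c^2}\,\Delta\,\partial,\qquad H=\frac{c^2}{4}\int dx\,j^Tj .
\end{equation}

We abbreviate $\{F_a(x),F'_b(y)\}=D_{ab}(\partial_x)\delta(x-y)$ as $\{F,F'\}=D$. Brackets of linear expressions then follow from
\begin{equation}
\{A_1\phi+A_2\pi,\;B_1\phi+B_2\pi\}=A_1B_2^\dagger-A_2B_1^\dagger .
\end{equation}
The primary constraints $\Omega$ and the combinations $J$ given by
\begin{equation}
\Omega=\pi+\tfrac12C\phi,\qquad J=j-\Omega=\tfrac12C\phi-\pi
\end{equation}
satisfy
\begin{equation}\label{alg}
\{\Omega,\Omega\}=C,\qquad \{J,\Omega\}=0,\qquad \{J,J\}=-C .
\end{equation}
On the constraint surface $J=j$. Hence there are no secondary constraints, and the Dirac bracket of the currents is $\{j,j\}_D=-C$. The model has $N$ physical phase-space fields.

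For real $k$ the matrix
\begin{equation}
h(k)=-i\,C(ik)
\end{equation}
is Hermitian. Let $n_\pm(k)$ count its positive and negative eigenvalues, and call $k$ \emph{regular} if $\det h(k)\neq0$. We define
\begin{equation}\label{sigma}
\sigma=\max_{k\ {\rm regular}}|n_+(k)-n_-(k)|,\qquad
\nu=\frac{N-\sigma}{2}=\min_{k\ {\rm regular}}\min\{n_+(k),n_-(k)\}.
\end{equation}
Since $h(-k)=-\overline{h(k)}$, it suffices to consider $k>0$. The $n_\pm$ are locally constant at regular momenta, so omitting finitely many values of $k$ changes neither $\sigma$ nor $\nu$. If $C=K\partial$, where the symmetric matrix $K$ has $N_+$ positive and $N_-$ negative eigenvalues, then $\sigma=|N_+-N_-|$. Thus the FJ boson has $\sigma=1$, while the NCCB has $\sigma=0$ because $\det\Delta<0$.

When discussing gauge fixing and functional integrals we take periodic fields on a circle of length $\ell$. At most finitely many Fourier modes are not regular. For these we keep all the original constraints, and we omit them from determinants. If $C=K\partial$, this concerns only $\int dx\,\Omega$, which is first class from the start \cite{MT}.

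We can now examine the construction of Ref.~\cite{Costa}, which keeps either $\Omega_1$ or $\Omega_2$ as gauge generator and discards the other. The Hamiltonians found there do commute with the chosen constraint. However, Eqs.~(\ref{Cnccb}) and (\ref{alg}) give
\begin{equation}
\{\Omega_1,\Omega_1\}=-\frac{2}{c^2}\,\partial,\qquad
\{\Omega_2,\Omega_2\}=\frac{2}{c^2}\,\partial .
\end{equation}
The transformation generated by $\Omega_1$ therefore has $\delta\Omega_1=-2\alpha'/c^2$ and does not preserve the surface $\Omega_1=0$. That constraint removes one phase-space field instead of two. Indeed, $\Omega_2+\theta\,\Omega_1$ commutes with $\Omega_1$ and with $J$, has bracket $2\partial$ with itself, and survives as a third physical field. If $\Omega_2$ is kept, the surviving field is $\Omega_1-\theta\,\Omega_2$.

\section{Brief Review of Gauge Unfixing and Local Conversion}

The GU formalism \cite{MR,AV} replaces the second-class constraints by an equivalent set $(G,\chi)$ such that
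\begin{equation}\label{GU}
\{G,G\}=0,\qquad B\equiv\{\chi,G\}\ \ \text{is invertible}.
\end{equation}
The $G$ are kept as gauge generators, and the $\chi$ are regarded as gauge conditions and dropped. In the modified formalism \cite{NMT,Costa}, each phase-space variable $F$ is extended by a power series in $\chi$ to a gauge-invariant GU variable $\tilde F$. When $F$, $G$ and $\chi$ are linear, the series stops at first order:
\begin{equation}\label{GUvar}
\tilde F=F-\{F,G\}B^{-1}\chi,\qquad \{\tilde F,G\}=0 .
\end{equation}
For CB the difficulty lies in the first condition of Eq.~(\ref{GU}).

To prove that a construction is optimal, we need a definition that does not refer to any method. A \emph{local first-class description} of the model (\ref{S}) consists of finitely many real bosonic canonical pairs, finitely many constraints $G$, and currents ${\cal J}$. If there are $M$ pairs, we collect them in a column $z$ with
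\begin{equation}
\{z,z\}=\omega=\begin{pmatrix}0&1_M\\-1_M&0\end{pmatrix}.
\end{equation}
The $G$ and ${\cal J}$ are smooth functions of $z$ and finitely many of its space derivatives, defined near some smooth solution $z_0$ of the constraints. On the constraint surface they must obey
\begin{equation}\label{def}
\{G,G\}\approx0,\qquad \{G,{\cal J}\}\approx0,\qquad \{{\cal J},{\cal J}\}\approx-C .
\end{equation}
In words, the constraints are first class and the currents are local observables with their original Dirac brackets. We assume nothing about the Hamiltonian or about Lorentz invariance.

At $z_0$ we linearize, $\delta G=g^\dagger\delta z$ and $\delta{\cal J}=f^\dagger\delta z$, where $g$ and $f$ are matrix differential operators. A bracket evaluated at $z_0$ depends only on these linearizations, so Eq.~(\ref{def}) implies the exact identities
\begin{equation}\label{lin}
g^\dagger\omega g=0,\qquad g^\dagger\omega f=0,\qquad f^\dagger\omega f=-C .
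\end{equation}
Let $r$ be the largest number of linearized constraints that obey no differential identity. Dirac's count of physical phase-space fields is
\begin{equation}
{\cal N}=2(M-r).
\end{equation}
We call the description a \emph{conversion} if ${\cal N}=N$. We call it \emph{homogeneous} if $g$ and $f$ have constant coefficients, as happens in a translation-invariant theory with constant $z_0$. In that case $r={\rm rank}\,g(ik)$ for all but finitely many $k$.

The constraints may be nonlinear, non-Abelian or reducible. Counting them through their linearization expresses the usual regularity condition, which Siegel's constraint violates. Auxiliary fields whose bracket is a step function, as in Ref.~\cite{KPSY}, are not canonical pairs. They are new CB with second-class constraints of their own.

\section{Constructing the Hidden Symmetries}

We look for generators $G=L^\dagger\Omega$, where $L$ is an $N\times\nu$ polynomial matrix with $L^\dagger CL=0$. Over the complex numbers, matrices such as $C$ were classified up to congruence in Ref.~\cite{DS}. Our generators must be real, and for this we use a theorem of Witt \cite{Witt}:

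\emph{Let $q_1,\dots,q_n$, with $n\ge3$, be nonzero real rational functions of $u$. If the numbers $q_i(u)$ include both signs for all but finitely many real $u$, then $\sum_i q_i\xi_i^2=0$ has a nonzero solution in real rational functions $\xi_i(u)$.}

Replace $\partial$ by a variable $s$ and set $u=-s^2$. The conjugation $s\to-s$ of the field $\mathbb R(s)$ has fixed field $\mathbb R(u)$. With respect to this conjugation,
\begin{equation}
\langle v,w\rangle=v^\dagger\,s^{-1}C(s)\,w
\end{equation}
is a nondegenerate Hermitian form on $\mathbb R(s)^N$. It therefore has an orthogonal basis, with nonzero diagonal entries $d_a(u)\in\mathbb R(u)$. Writing the components of $v$ in that basis as $\xi_a(u)+s\,\eta_a(u)$, we find
\begin{equation}\label{trace}
\langle v,v\rangle=\sum_{a=1}^N d_a(u)\left(\xi_a^2+u\,\eta_a^2\right).
\end{equation}
At $s=ik$ the dagger becomes Hermitian conjugation and $s^{-1}C$ becomes $h(k)/k$. By Sylvester's law of inertia, the $d_a(k^2)$ have the signs of the eigenvalues of $h(k)$ for all but finitely many $k>0$.

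Suppose $\nu\ge1$. Then (\ref{trace}) has $2N\ge4$ variables. Apart from finitely many exceptions, it is indefinite for $u>0$ by the definition of $\nu$, and for $u<0$ because $d_a$ and $u\,d_a$ have opposite signs. Witt's theorem gives $v\neq0$ with $\langle v,v\rangle=0$.

Choose $w$ with $\langle v,w\rangle=1$. The plane spanned by $v$ and $w$ has Gram determinant $-1$, so it contributes one positive and one negative sign at all but finitely many $k$. Its orthogonal complement is nondegenerate and has $(N,\nu)$ replaced by $(N-2,\nu-1)$. By induction, $\mathbb R(s)^N$ contains a $\nu$-dimensional subspace on which the form vanishes.

We next choose a basis of this subspace that introduces no spurious zero modes. Clearing denominators, we span it by the columns of a polynomial matrix $L_0$. The Smith normal form over $\mathbb R[s]$ reads
\begin{equation}
L_0=U\begin{pmatrix}D\\0\end{pmatrix}U' ,
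\end{equation}
where $D$ is diagonal with nonzero entries, and $U$, $U'$ are polynomial matrices with polynomial inverses. Write $U=(L,R)$, with $L$ the first $\nu$ columns, and rescale one column so that $\det U=\pm1$. The matrices $L$ and $L_0$ span the same subspace, hence $L^\dagger CL=0$. If $\nu=0$ we take $U=1$ and $L$ empty.

We now define
\begin{equation}\label{Gchi}
G=L^\dagger\Omega,\qquad \chi=R^\dagger\Omega,\qquad \tilde H=H[J].
\end{equation}
All three are local, and Eq.~(\ref{alg}) gives the strong relations
\begin{equation}
\{G,G\}=0,\qquad \{J,G\}=0,\qquad \{\tilde H,G\}=0 .
\end{equation}
The action
\begin{equation}\label{Stilde}
\tilde S=\int dt\left[\int dx\left(\pi^T\dot\phi-\lambda^TG\right)-\tilde H\right]
\end{equation}
is invariant, for arbitrary $\alpha(t,x)$, under
\begin{equation}\label{gauge}
\delta\phi=L\alpha,\qquad \delta\pi=\tfrac12CL\alpha,\qquad \delta\lambda=\dot\alpha .
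\end{equation}
Indeed, $G$ and $J$ do not change, and the kinetic term changes by $\int d^2x\,\dot\alpha^TG$. We have obtained a homogeneous local first-class description with ${\cal J}=J$, $M=N$ and $r=\nu$, so that
\begin{equation}\label{upper}
{\cal N}=2(N-\nu)=N+\sigma .
\end{equation}

For the equivalence with the original model, let $\sigma=0$. Then $B=\{\chi,G\}=R^\dagger CL$ is square and
\begin{equation}\label{block}
U^\dagger CU=\begin{pmatrix}0&-B^\dagger\\ B&R^\dagger CR\end{pmatrix}.
\end{equation}
Taking determinants at $s=ik$, we get
\begin{equation}\label{det}
|\det B(ik)|^2=|\det C(ik)| .
\end{equation}
Thus $B$ is invertible at every regular momentum. Since $\delta\chi=B\alpha$, each regular mode of $\chi$ is set to zero by exactly one choice of the corresponding mode of $\alpha$. In this gauge the conditions $G=\chi=0$ are equivalent to $\Omega=0$, and (\ref{Stilde}) reduces to (\ref{S}).

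Our Hamiltonian agrees on the constraint surface with the one produced by the GU variables. Write $(U^\dagger)^{-1}=(W_1,W_2)$, a polynomial matrix, so that $\Omega=W_1G+W_2\chi$. The first block column of Eq.~(\ref{block}) gives $CL=W_2B$, and Eq.~(\ref{GUvar}) becomes
\begin{equation}
\tilde\phi=\phi-LB^{-1}\chi,\qquad
\tilde\pi=\pi-\tfrac12W_2\chi,\qquad
C\tilde\phi=J+W_1G .
\end{equation}
The nonlocal operator $B^{-1}$ cancels from the currents, and $H[C\tilde\phi]=\tilde H$ when $G=0$.

Finally, the phase space partition function \cite{Fad} in a gauge $\Gamma=0$ is
\begin{equation}
Z=\int{\cal D}\phi\,{\cal D}\pi\;\delta(G)\,\delta(\Gamma)\,|\det\{\Gamma,G\}|\;
e^{\,i\int dt\,\left(\int dx\,\pi^T\dot\phi-\tilde H\right)} .
\end{equation}
For $\Gamma=\chi$, Eq.~(\ref{det}) and $\det U=\pm1$ give
\begin{equation}
\delta(G)\,\delta(\chi)\,|\det B|=\delta(\Omega)\,|\det C|^{1/2}.
\end{equation}
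The right side is Senjanovi\'c's measure \cite{Senj} for the second-class model, and $\tilde H=H$ on its support. The identity holds mode by mode, so the two partition functions agree at any momentum cutoff. This proves (i). We now give two explicit cases.

\subsection{Case A: the NCCB model}

Define $\gamma\in(0,\pi/2)$ by $\cos2\gamma=\theta/c$ and $\sin2\gamma=1/c$. Rotate the fields according to
\begin{equation}
X=\cos\gamma\,\phi_1+\sin\gamma\,\phi_2,\qquad
Y=-\sin\gamma\,\phi_1+\cos\gamma\,\phi_2 ,
\end{equation}
and the momenta in the same way. In the new basis $2\Delta$ has zero diagonal and off-diagonal entries $c$. We may therefore take
\begin{align}
G&=\cos\gamma\,\Omega_1+\sin\gamma\,\Omega_2=\pi_X+Y'/c ,\\
\chi&=-\sin\gamma\,\Omega_1+\cos\gamma\,\Omega_2=\pi_Y+X'/c ,
\end{align}
which satisfy $\{G,G\}=\{\chi,\chi\}=0$ and $B=(2/c)\,\partial$. The gauge transformations and the Hamiltonian are
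\begin{gather}
\delta X=\alpha,\qquad \delta\pi_Y=\alpha'/c,\qquad \delta Y=\delta\pi_X=0,\\
\tilde H=\frac14\int dx\left[(Y'-c\,\pi_X)^2+(X'-c\,\pi_Y)^2\right]\geq0 .
\end{gather}
These expressions are analytic in $\theta$ on the whole real line. At $\theta=0$ the generator is $(\Omega_1+\Omega_2)/\sqrt2$. Exchanging $X$ and $Y$ gives a second conversion. Up to normalization there are no other generators with constant $L$, because $\Delta$ has only two null directions.

To find the physical content, we solve $G=0$ for $\pi_X$ and introduce the invariant $\Pi=\pi_Y-X'/c$. Up to the total derivative $(X'\dot Y-Y'\dot X)/c$, the Lagrangian density in Eq.~(\ref{Stilde}) becomes
\begin{equation}
\Pi\dot Y-\frac{c^2}{4}\,\Pi^2-Y'^2 .
\end{equation}
Eliminating $\Pi$ leaves $\dot Y^2/c^2-Y'^2$. This is one free scalar with speed $\sqrt{1+\theta^2}$, the speed found in Ref.~\cite{DGML}. At temperature $T$, its normal-ordered nonzero modes give
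\begin{equation}
Z=\prod_{n\ge1}\left(1-e^{-2\pi nc/(\ell T)}\right)^{-2}.
\end{equation}
The same $G$ works if $\phi_a'\phi_a'$ in Eq.~(\ref{nccb}) is replaced by any smooth function of $\phi'$ and finitely many of its space derivatives.

\subsection{Case B: a higher-derivative deformation}

Constant combinations of the constraints do not always suffice. Consider
\begin{equation}
C=\partial\,{\rm diag}\left(1,\,-1+\kappa\,\partial^2\right),\qquad
h(k)=k\,{\rm diag}\left(1,\,-1-\kappa k^2\right).
\end{equation}
For $\kappa=\mu^2>0$ we have $\sigma=0$, although no nonzero constant $L$ satisfies $L^\dagger CL=0$. A solution is $L=(1+\mu\partial,\,1)^T$ and $R=(1,0)^T$, which gives
\begin{equation}
G=\Omega_1-\mu\,\Omega_1'+\Omega_2,\qquad \chi=\Omega_1,\qquad B=\partial\,(1+\mu\partial).
\end{equation}
For $\kappa<0$, on the other hand, $h(k)$ is definite at large $k$ and $\sigma=2$. The next section then excludes every homogeneous conversion, even though the first-order part of $C$ has vanishing signature.

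\section{Obstructions to the Conversion}

We now start from an arbitrary local first-class description and use only Eq.~(\ref{lin}).

\subsection{Homogeneous descriptions}

Fix a real momentum $k$ and evaluate $g$ and $f$ at $\partial=ik$. Let ${\cal G}(k)\subset\mathbb C^{2M}$ be the image of $g$, and let $r(k)$ be its dimension. Let $E_\pm(k)$ be the positive and negative spectral subspaces of $h(k)$.

The Hermitian matrix $i\omega$ has eigenvalues $\pm1$, each with multiplicity $M$. Denote its spectral projectors by $P_\pm$. For $v\in{\cal G}(k)$ and any vector $b$, Eq.~(\ref{lin}) gives
\begin{equation}\label{Q}
|P_+(v+fb)|^2-|P_-(v+fb)|^2=(v+fb)^\dagger\,i\omega\,(v+fb)=b^\dagger h(k)\,b .
\end{equation}
It follows that both maps
\begin{equation}\label{Phi}
\Phi_\pm:\ {\cal G}(k)\oplus E_\pm(k)\longrightarrow {\rm im}\,P_\pm\cong\mathbb C^M,
\qquad (v,b)\longmapsto P_\pm(v+fb),
\end{equation}
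are injective. To see this, suppose $\Phi_+(v,b)=0$. The left side of Eq.~(\ref{Q}) is then nonpositive, while the right side is positive unless $b=0$. Hence $b=0$, and Eq.~(\ref{Q}) then gives $v=0$. The argument for $\Phi_-$ has all signs reversed. Comparing dimensions,
\begin{equation}
r(k)+n_\pm(k)\le M .
\end{equation}

The maximum in Eq.~(\ref{sigma}) is attained on an open set of momenta, so it is attained at some $k$ with $r(k)=r$. There $\max\{n_+,n_-\}=(N+\sigma)/2$, and therefore
\begin{equation}\label{lower}
{\cal N}=2(M-r)\ \ge\ N+\sigma .
\end{equation}
By Eq.~(\ref{upper}), the construction of Section 4 attains this bound.

\subsection{Arbitrary backgrounds}

For $C=K\partial$ we can allow $g$ and $f$ to have arbitrary smooth $x$-dependent coefficients. This covers nonconstant backgrounds $z_0$, as well as constraints that depend explicitly on $x$. We may also weaken the last identity in Eq.~(\ref{lin}) to
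\begin{equation}
f^\dagger\omega f=-K\partial+A(x),
\end{equation}
with $A$ a matrix function, so that non-Abelian current algebras are included.

Keep $r$ constraints that are independent on some interval. This means that, on any subinterval, $g\,a=0$ implies $a=0$ for every column $a$ of differential operators. Choose a constant $N\times N_+$ matrix $e$ with $e^TKe=1$, and put
\begin{equation}
V=\begin{pmatrix}1_M\\ 1_M\,\partial\end{pmatrix},\qquad V^\dagger\omega V=2\partial .
\end{equation}

Assume $r+N_+>M$. The operator ${\cal T}=(g,\,fe,\,-V)$ then has $2M$ rows and $m>2M$ columns. A standard counting argument produces an operator annihilated by ${\cal T}$. Let $\tau$ be the order of ${\cal T}$, and seek $y=\sum_{l=0}^{n}\partial^l\circ y_l(x)$ with $m$ components. Moving coefficients to the right, we have ${\cal T}\partial^l=\sum_{i=0}^{n+\tau}\partial^i\circ{\cal T}_{il}(x)$. The equation ${\cal T}y=0$ is thus the algebraic system
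\begin{equation}
\sum_{l=0}^n{\cal T}_{il}(x)\,y_l(x)=0,\qquad i=0,\dots,n+\tau .
\end{equation}
It has $2M(n+\tau+1)$ equations and $m(n+1)$ unknowns, so it is underdetermined for large $n$. On a subinterval where its rank is maximal, and hence constant, it has a smooth nonzero real solution.

Splitting this solution as $y=(a,b,w)$, we obtain $g\,a+fe\,b=Vw$. We now form $v^\dagger\omega v$ with $v$ equal to each side in turn, which gives
\begin{equation}
b^\dagger\partial\,b+2\,w^\dagger\partial\,w=b^\dagger e^TA\,e\,b .
\end{equation}
Suppose $(b,w)$ is nonzero, with order $q$ and leading coefficient $(b_q,w_q)$. The coefficient of $\partial^{2q+1}$ on the left is $(-1)^q(|b_q|^2+2|w_q|^2)$, which does not vanish identically. The right side has order at most $2q$, so this is impossible. Hence $b=w=0$, and $g\,a=0$ with $a\ne0$, contradicting independence.

We conclude that $r+N_+\le M$. Taking $e^TKe=-1$ and replacing $\partial$ by $-\partial$ in $V$ gives $r+N_-\le M$. The bound (\ref{lower}) follows again, which completes the proof of (ii). In particular, every local first-class description of the FJ boson has ${\cal N}\ge2$. No local system of regular first-class constraints on finitely many canonical pairs can replace the tower of Refs.~\cite{MWY,Wot}.

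\subsection{Chiral $p$-forms}

Let $p\ge2$ be even, and let the $\phi_a$ be $N$ spatial $p$-forms on $\mathbb R^{2p+1}$. The Henneaux-Teitelboim action \cite{HT} has the form (\ref{S}) with
\begin{equation}
C=K\otimes{\rm curl},\qquad {\rm curl}=*\,d .
\end{equation}
The numbers $N_\pm$ of positive and negative eigenvalues of the invertible symmetric matrix $K$ count the forms of each chirality. For even $p$ the curl is skew-adjoint, so Eqs.~(\ref{alg}), (\ref{lin}) and (\ref{Q}) still hold.

We now have $h(k)=K\otimes *(k\wedge\cdot\,)$. The second factor annihilates longitudinal forms. On the $p$-forms of $k^\perp$ it equals $|k|$ times the Hodge star of $k^\perp$, whose eigenspaces $\Lambda^\pm(k)$ each have dimension $\frac12\binom{2p}{p}$. Consequently
\begin{equation}\label{Epm}
E_+=N_+\Lambda^+\oplus N_-\Lambda^-,\qquad
E_-=N_+\Lambda^-\oplus N_-\Lambda^+ .
\end{equation}
By a homogeneous conversion we mean here a homogeneous description with the correct number of physical modes at every nonzero momentum:
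\begin{equation}\label{count}
2\big(M-r(k)\big)={\rm rank}\,h(k)=N\binom{2p}{p},\qquad k\neq0 .
\end{equation}
The spaces $E_+$ and $E_-$ have equal dimensions, so counting gives no obstruction. The obstruction comes from their dependence on the direction of $k$.

Assume Eq.~(\ref{count}) and restrict $k$ to a sphere $S^{2p}$ centered at the origin. Since $r(k)$ is constant, ${\cal G}$ is a complex vector bundle over this sphere, as are $E_\pm$. The maps (\ref{Phi}) are continuous in $k$ and injective, and by Eq.~(\ref{count}) their domains have rank $M$. They are therefore isomorphisms onto trivial bundles. As ${\cal G}\oplus E_+$ and ${\cal G}\oplus E_-$ are both trivial, the Chern characters satisfy
\begin{equation}\label{ch}
0={\rm ch}\,E_+-{\rm ch}\,E_-=(N_+-N_-)\left({\rm ch}\,\Lambda^+-{\rm ch}\,\Lambda^-\right).
\end{equation}

The space $k^\perp$ is the tangent space to the sphere at $k$. Thus $\Lambda^\pm$ are the complexified bundles of self-dual and anti-self-dual $p$-forms on $S^{2p}$. For an oriented real bundle of rank $2p$, with formal Chern roots $\pm x_1,\dots,\pm x_p$ and Euler class $x_1\cdots x_p$, one has \cite{AS}
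\begin{equation}
{\rm ch}\,\Lambda^+-{\rm ch}\,\Lambda^-=\pm\prod_{i=1}^{p}\left(e^{x_i}-e^{-x_i}\right).
\end{equation}
This is the formula for the signature complex, in which all degrees other than the middle one cancel in pairs. Its part of degree $2p$ is $\pm2^p$ times the Euler class. The Euler characteristic of $S^{2p}$ is $2$, so integrating Eq.~(\ref{ch}) gives
\begin{equation}
2^{p+1}\,(N_+-N_-)=0 .
\end{equation}
Hence $N_+=N_-$ is necessary. The argument does not assume rotation invariance, and it needs Eq.~(\ref{count}) on only one sphere.

Conversely, let $N_+=N_-$. A real linear change of fields $\phi\to(X,Y)$, with $N/2$ forms in each group, makes $K$ block off-diagonal with unit blocks. We keep $\tilde H=H[J]$ and the constraints
\begin{equation}
\Omega_X=\pi_X+\tfrac12\,{\rm curl}\,Y,\qquad {\rm div}\,\Omega_Y={\rm div}\,\pi_Y .
\end{equation}
They commute with $J$, and they commute with each other because ${\rm div\,curl}=0$. For $k\neq0$,
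\begin{equation}
M=N\binom{2p+1}{p},\qquad
r(k)=\frac N2\left[\binom{2p+1}{p}+\binom{2p}{p-1}\right],
\end{equation}
and Pascal's identity gives Eq.~(\ref{count}). The gauge transformation $\delta\Omega_Y={\rm curl}\,\alpha$ removes the transverse part of $\Omega_Y$ at each $k\ne0$ and returns us to $\Omega=0$. This proves (iii). In particular, neither a single chiral two-form in six dimensions nor a single chiral four-form in ten has a homogeneous local conversion.

\section{Conclusions}

For the models (\ref{S}), a homogeneous local conversion exists precisely when the constraint matrix has vanishing signature at every regular momentum. When this condition holds, gauge unfixing performs the conversion in the original phase space, for any local current Hamiltonian. When it fails, at least $\sigma$ extra physical fields are present, and this number is attained. Finitely many auxiliary canonical fields therefore never do better than gauge unfixing in this family. For the NCCB model, the generator must mix the two constraints along a null direction of $\Delta$. The resulting theory is first class, has the correct field content and is regular at $\theta=0$. For chiral $p$-forms, the same balance of chiralities is enforced by the topology of the self-dual polarizations over the momentum sphere.

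Our obstructions concern classical systems of bosonic canonical fields with regular constraints. They do not apply to fermionization or to formulations that retain second-class constraints. We have also not treated compact bosons, whose winding sectors would require the null subspace to be compatible with a charge lattice.

\begin{thebibliography}{99}
\bibitem{Wen} X.-G. Wen, Phys. Rev. B {\bf 41}, 12838 (1990).
\bibitem{MS} N. Marcus and J. H. Schwarz, Phys. Lett. B {\bf 115}, 111 (1982).
\bibitem{HT} M. Henneaux and C. Teitelboim, Phys. Lett. B {\bf 206}, 650 (1988).
\bibitem{FJ} R. Floreanini and R. Jackiw, Phys. Rev. Lett. {\bf 59}, 1873 (1987).
\bibitem{Siegel} W. Siegel, Nucl. Phys. B {\bf 238}, 307 (1984).
\bibitem{BFT} I. A. Batalin and E. S. Fradkin, Phys. Lett. B {\bf 180}, 157 (1986); I. A. Batalin and I. V. Tyutin, Int. J. Mod. Phys. A {\bf 6}, 3255 (1991).
\bibitem{AB} R. Amorim and J. Barcelos-Neto, Phys. Lett. B {\bf 333}, 413 (1994).
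\bibitem{PST} P. Pasti, D. Sorokin and M. Tonin, Phys. Rev. D {\bf 55}, 6292 (1997).
\bibitem{Sen} A. Sen, J. Phys. A {\bf 53}, 084002 (2020).
\bibitem{MWY} B. McClain, Y.-S. Wu and F. Yu, Nucl. Phys. B {\bf 343}, 689 (1990).
\bibitem{Wot} C. Wotzasek, Phys. Rev. Lett. {\bf 66}, 129 (1991).
\bibitem{DH} F. P. Devecchi and M. Henneaux, ``Covariant path integral for chiral $p$-forms'', arXiv:hep-th/9603031.
\bibitem{BK} I. Bengtsson and A. Kleppe, ``On chiral $p$-forms'', arXiv:hep-th/9609102.
\bibitem{DGML} A. Das, J. Gamboa, F. M\'endez and J. L\'opez-Sarri\'on, JHEP {\bf 05}, 022 (2004).
\bibitem{KPSY} W. Kim, Y.-J. Park, H. Shin and M. S. Yoon, ``BFT embedding of non-commutative chiral bosons'', arXiv:hep-th/0612158.
\bibitem{MNT} M. Monemzadeh, V. Nikoofard and M. Taki, finite-order BFT embedding of the NCCB model, as described in Ref.~\cite{Costa}.
\bibitem{Costa} C. N. Costa, G. V. Ambr\'osio, P. R. F. Alves, J. Ananias Neto and R. Thibes, EPL {\bf 143}, 34002 (2023), arXiv:2307.00396.
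\bibitem{MR} P. Mitra and R. Rajaraman, Ann. Phys. {\bf 203}, 157 (1990).
\bibitem{AV} R. Anishetty and A. S. Vytheeswaran, J. Phys. A {\bf 26}, 5613 (1993).
\bibitem{NMT} J. Ananias Neto, W. D. Morais and R. Thibes, EPL {\bf 141}, 22001 (2023).
\bibitem{Note} G. V. Ambr\'osio, C. N. Costa, P. R. F. Alves, J. Ananias Neto and R. Thibes, arXiv:2311.13039.
\bibitem{Tse} A. A. Tseytlin, Phys. Lett. B {\bf 242}, 163 (1990); Nucl. Phys. B {\bf 350}, 395 (1991).
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 74}, 2090 (1995).
\bibitem{AGW} L. Alvarez-Gaum\'e and E. Witten, Nucl. Phys. B {\bf 234}, 269 (1984).
\bibitem{HOW} S. Hellerman, D. Orlando and M. Watanabe, ``Quantum information theory of the gravitational anomaly'', arXiv:2101.03320.
\bibitem{NN} H. B. Nielsen and M. Ninomiya, Nucl. Phys. B {\bf 185}, 20 (1981).
\bibitem{MT} L. Mezincescu and P. K. Townsend, JHEP {\bf 07}, 142 (2022).
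\bibitem{DS} D. \v{Z}. Djokovi\'c and F. Szechtman, arXiv:math/0206104.
\bibitem{Witt} E. Witt, ``Theorie der quadratischen Formen in beliebigen K\"orpern'', J. Reine Angew. Math. {\bf 176}, 31 (1937), Satz 22.
\bibitem{Fad} L. D. Faddeev, Theor. Math. Phys. {\bf 1}, 1 (1969).
\bibitem{Senj} P. Senjanovi\'c, Ann. Phys. {\bf 100}, 227 (1976).
\bibitem{AS} M. F. Atiyah and I. M. Singer, ``The index of elliptic operators: III'', Ann. Math. {\bf 87}, 546 (1968), Sec. 6.
\end{thebibliography}

\end{document}
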